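# Serre splitting, Bass cancellation and Forster–Swan below the Heitmann dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquand, Lombardi and Quitté proved the stable range, splitting, cancellation and Forster–Swan theorems for commutative rings in terms of the Heitmann dimension Hdim. We show that Hdim A can be replaced by the Menger–Urysohn dimension of the space Max A. It can even be replaced by a smaller topological invariant κ, which is also at most the Bass–Serre dimension. The theorems hold for all module-finite A-algebras, commutative or not. The gain can be infinite, and it is unbounded already for regular Noetherian domains.

## 1. Introduction

Throughout, A is a commutative ring and X = Max A has the Zariski topology. This space is quasi-compact and T₁. Let Λ be a ring that contains A in its centre and is finitely generated as an A-module. Modules are right modules. We write sr Λ ≤ n if, whenever Λb₁+⋯+Λbₙ+Λa = Λ, there are tᵢ ∈ Λ with ΣΛ(bᵢ+tᵢa) = Λ.

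### Known results

The theorems of Serre [Se], Bass [B1] and Forster–Swan [F, Sw] are known under the following hypotheses.

* **X Noetherian.** Bass [B1, B2] and Swan [Sw] treat module-finite algebras. The dimension of X may be replaced by the *Bass–Serre dimension* δ(X), the least d such that X is a finite union of Noetherian subspaces of dimension ≤ d. See [Vo, §§1–2] for a recent account. If X is not Noetherian, δ(X) = ∞.
* **X arbitrary and Λ = A.** Heitmann [He] removed the Noetherian hypothesis, using the Krull dimension and a smaller dimension Jdim. Coquand, Lombardi and Quitté [CLQ1, CLQ2] and Ducos [D] obtained the theorems for Hdim A ≤ Jdim A; see [CLQ2, Theorems 5.4, 7.5, 7.6, 7.8, 7.10]. By definition Hdim 0 = −1, and Hdim A ≤ d if Hdim A/(aA+(Jac A : a)) ≤ d−1 for all a ∈ A. To my knowledge this is the best dimension bound known for general commutative rings.
* **X Hausdorff.** For rings of continuous functions the relevant invariant is the covering dimension [Va]. See [C] for Gelfand rings.
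* **Λ = A is n-stable.** This algebraic condition, due to Coquand, can replace Hdim A < n [LQ, Ch. XIV]. It says that for all a, b₁,…,bₙ there are yᵢ such that a lies in the radical of (b₁+ay₁,…,bₙ+ayₙ).

### New results

"Closed" always means closed in X.

**Definition.** Let Y ⊆ X be locally closed. Put κ(Y) = −1 if and only if Y = ∅. For d ≥ 0, say that κ(Y) ≤ d if every nonempty locally closed U ⊆ Y satisfies at least one of the following.

* **(a)** U contains a closed set C whose interior C° in U is nonempty and for which κ(C∖C°) ≤ d−1.
* **(b)** U has a nonempty relatively open subset W such that κ(K) ≤ d−1 for every closed set K ⊆ W.

By induction, κ(Y) ≤ d−1 implies κ(Y) ≤ d. We let κ(Y) be the least such d, or ∞.

**Theorem A.**

1. *(Stable range.)* If κ(X) ≤ d, where d ≥ 0, then sr Λ ≤ d+1.
2. *(Splitting.)* Let M be a finitely presented Λ-module. Let f(x) be the largest rank of a free direct summand of the Λₓ-module Mₓ. If κ({f = k}) < k for all k ≥ 0, then M ≅ M′ ⊕ Λ for some M′.
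3. *(Cancellation.)* For M as in (2), P finitely generated projective and N arbitrary, M ⊕ P ≅ N ⊕ P implies M ≅ N.
4. *(Generators.)* Let N ≠ 0 be a finitely generated Λ-module. Let μ(x) be the least number of generators of Nₓ over Λₓ, and put Xₖ = {μ = k}. Then N can be generated by max{k + κ(Xₖ) : k ≥ 1, Xₖ ≠ ∅} elements.

Recall the Menger–Urysohn dimension of a space: ind ∅ = −1, and ind T ≤ d if T has a base of open sets whose boundaries have ind ≤ d−1. We assume no separation axiom.

**Theorem B.** For every commutative ring A,

$$\kappa(X)\le \operatorname{ind}X\le \operatorname{Hdim}A \qquad\text{and}\qquad \kappa(X)\le\delta(X).$$

Since κ is monotone, the two theorems give the following.

**Corollary.** Suppose that κ(X) ≤ d, for instance that ind(Max A) ≤ d. Then:

* sr Λ ≤ d+1;
* a finitely presented Λ-module that locally has a free summand of rank d+1 splits off Λ, and it is cancellative as in (3);
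* a finitely generated Λ-module that is locally generated by r elements is generated by r+d elements.

Applying Theorem B to the quotients of A by the Fitting ideals of N shows that (4) also contains the refined theorem [CLQ2, Theorem 7.8]. The improvement is strict, and the new bound is attained.

**Theorem C.** Let 1 ≤ d ≤ ℓ ≤ ∞, with d finite. There is a localization A of the polynomial ring over ℚ in ℓ variables such that

$$\kappa(X)=d,\qquad \operatorname{sr}A=d+1,\qquad \operatorname{Hdim}A=\delta(X)=\ell .$$

Moreover X is not Hausdorff, and A is not n-stable for any n < ℓ.

Section 7 shows that the method also covers the covering dimension and n-stability.

The proof studies a minimal closed set on which a lifting problem has no solution. In case (a) we glue two partial solutions. In case (b) we use a variant of Heitmann's boundary argument. Unlike the proofs in [CLQ2], ours use Zorn's lemma and are not constructive.

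## 2. The dimension κ

The sets V(I) and D(a) are taken in X. For a closed set F, let I(F) be the intersection of its members. Disjoint closed sets have comaximal ideals.

Clearly κ is monotone in Y. For closed F, the value κ(F) depends only on the space F. A point has κ = 0, by (a). If a nonempty open subset of U satisfies (a) or (b), then so does U.

**Lemma 1.** If a locally closed set Y is a finite union of locally closed sets Yᵢ, then κ(Y) = max κ(Yᵢ).

*Proof.* Let U ⊆ Y be nonempty and locally closed. A finite union of nowhere dense sets is nowhere dense, so some U∩Yᵢ is dense in a nonempty open subset of U. Being locally closed, it contains a nonempty open subset U′ of U. If κ(Yᵢ) ≤ d, then U′ satisfies (a) or (b), and hence so does U. ∎

**Proof of Theorem B.**

*ind X ≤ Hdim A.* We have (Jac A : a) = ⋂_{x∈D(a)} x. So the maximal spectrum of A/(aA+(Jac A : a)) is the intersection of V(a) with the closure of D(a), that is, the boundary of D(a). The sets D(a) form a base, and the inequality follows by induction.

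*κ ≤ ind.* The usual induction shows that ind does not increase on passing to subspaces. We prove by induction on d that a closed set with ind ≤ d has κ ≤ d. The case d = −1 is trivial.

Let U = F∖G be a nonempty locally closed subset of such a set, with G ⊆ F closed and ind F ≤ d. Suppose U does not satisfy (a), and let K ⊆ U be closed. By quasi-compactness, G is covered by finitely many open subsets Wᵢ of F that miss K and whose boundaries ∂Wᵢ in F have ind ≤ d−1. Put C = F∖⋃Wᵢ. Then

$$K\subseteq C\subseteq U,\qquad C\setminus C^\circ\subseteq\textstyle\bigcup\partial W_i .$$

By induction and Lemma 1, κ(C∖C°) ≤ d−1. Since (a) fails, C° = ∅, and so κ(K) ≤ d−1. Thus (b) holds with W = U.

*κ ≤ δ.* Let a closed set F be a finite union of Noetherian subspaces Yᵢ of dimension ≤ d. We show κ(F) ≤ d by induction on d.

Let U ⊆ F be nonempty and locally closed. It is Noetherian. Passing to an open subset, we may assume that U is irreducible and that each U∩Yᵢ is empty or dense in U. If U is a point, (a) holds. Otherwise let W be U minus a point, and let K ⊆ W be closed. A nonempty U∩Yᵢ is irreducible and is not contained in K. Hence dim(K∩Yᵢ) ≤ d−1 for all i. By induction κ(K) ≤ d−1, so (b) holds. ∎

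## 3. Unimodular elements and rank

For a left ideal 𝔞 of Λ, put Z(𝔞) = {x ∈ X : 𝔞+xΛ ≠ Λ}.

**Lemma 2.** Z(𝔞) is closed. If I is an ideal of A with Z(𝔞)∩V(I) = ∅, then 𝔞 contains an element of 1+I. The same holds for right ideals.

*Proof.* The finitely generated A-module Λ/𝔞 has annihilator 𝔞∩A. By Nakayama's lemma, Z(𝔞) = V(𝔞∩A). ∎

Let M be any Λ-module, and let M\* = Hom_Λ(M,Λ) be its left module of *forms*. For s ∈ M, let O(s) be the left ideal {λ(s) : λ ∈ M\*}, and put Z(s) = Z(O(s)).

We call s *unimodular on* a subset of X if that subset misses Z(s). Unimodularity at x depends only on s modulo xM. By Lemma 2, if s is unimodular on V(I), then λ(s) ∈ 1+I for some form λ. In particular, s is unimodular on X if and only if O(s) = Λ.

For a submodule E ⊆ M, write rkₓE ≥ n if there are e₁,…,eₙ ∈ E and λ₁,…,λₙ ∈ M\* such that the matrix (λᵢ(eⱼ)) is invertible over Λ/xΛ. This is an open condition on x, by Lemma 2 applied to a matrix ring. We write E𝔞 for the A-module of finite sums of products ea with e ∈ E and a ∈ 𝔞. Note that

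$$O(s')+\mathfrak a=O(s)+\mathfrak a\qquad\text{for all } s'\in s+E\mathfrak a. \tag{1}$$

**Lemma 3.** If rkₓE ≥ 1 and x ∉ Z(O(s)+𝔞), then some element of s+E𝔞 is unimodular at x.

*Proof.* All congruences are modulo xΛ. Choose e ∈ E, a ∈ 𝔞 and forms λ, φ with λ(e) ≡ 1 and φ(s)+a ≡ 1. Put ψ = φ−φ(e)λ. Then

$$\psi(e)\equiv0,\qquad \varphi(e)\lambda(s)+(\psi(s)+a)\equiv1 .$$

The Artinian ring Λ/xΛ has stable rank one [B1, Corollary 6.5]. So there is y ∈ Λ such that λ(s)+y(ψ(s)+a) is invertible modulo xΛ. This element is congruent to (λ+yψ)(s+eya). ∎

Suppose that e ∈ E and λ ∈ M\* are such that v = λ(e) lies in A. Define a Λ-linear map

$$\pi=\pi_{e,\lambda}:M\to M,\qquad \pi(m)=mv-e\lambda(m).$$

It satisfies λπ = 0, π(e) = 0, π² = vπ and π(E) ⊆ E.

**Lemma 4.** If v ∉ x and rkₓE ≥ n ≥ 1, then rkₓπ(E) ≥ n−1.

*Proof.* Let T = (λᵢ(eⱼ)) be an n×n matrix that is invertible modulo xΛ. Then T′ = (λᵢ(πeⱼ)) equals vT−αβ for a column α and a row β.

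Consider a simple factor Mₖ(D) of (Λ/xΛ)/rad, with D a division ring. Over D, the matrix vT has rank nk and αβ has rank at most k. So T′ has rank at least (n−1)k. Hence there are matrices S, S′ over Λ, of sizes (n−1)×n and n×(n−1), such that ST′S′ is the identity in every simple factor. Then ST′S′ is invertible modulo xΛ. Use S and S′ to form linear combinations of the λᵢ and of the πeⱼ. ∎

## 4. The lifting theorem

The form of the next statement goes back to Bass [B1], Eisenbud–Evans [EE] and [CLQ2, Lemma 7.3].

**Theorem 5.** Let d ≥ −1 and let G ⊆ F be closed sets. Let E ⊆ M be Λ-modules, 𝔞 a left ideal of Λ, and s ∈ M. Assume that

* κ(F∖G) ≤ d, and rkₓE ≥ d+1 for all x ∈ F∖G;
* s is unimodular on G, and F ∩ Z(O(s)+𝔞) = ∅.

Then some element of s+E𝔞 is unimodular on F.

We use induction on d. If d = −1, then F = G and s works. Now let d ≥ 0, and assume the theorem for d−1 and all choices of the other data. We first deduce a moving lemma.

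**Lemma 6.** Let I be an ideal of A and B = V(I). Suppose that κ(B) ≤ d−1 and that rkₓE ≥ d+1 on B. Let s₁, s₂ ∈ M be unimodular on B, with s₁−s₂ ∈ E𝔞. Then there is s₃ ∈ s₁+IE𝔞 with O(s₃) ⊇ O(s₂).

*Proof.* Call (e,λ) ∈ E×M\* a *pivot* if λ(e) ∈ 1+I. We use two observations.

**(i)** *If c ∈ A∩O(w′) and w′−w ∈ Mc, then O(w′) ⊇ O(w).*

Indeed, φ(w) ∈ φ(w′)+Λc for every form φ.

**(ii)** *If (e,λ) is a pivot and w is unimodular on B, there is a pivot (e′,λ) such that π_{e′,λ}(w) is unimodular on B.*

Put π = π_{e,λ} and u = λ(w). From wλ(e) = π(w)+eu we see that B misses Z(O(πw)+Λu). By Lemma 4, π(E) has rank at least d on B. Apply the induction hypothesis to ∅ ⊆ B, the submodule π(E), the left ideal Λu and the element π(w). It gives t ∈ π(E) such that π(w)+tu is unimodular on B. Take e′ = e−t. Then λ(e′) = λ(e) and π_{e′,λ}(w) = π(w)+tu.

*Step 1: there is a pivot (e,λ) with λ(s₂) ∈ 1+I.*

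The induction hypothesis, applied to the element 0 and the left ideal Λ, gives an element of E that is unimodular on B. So there is a pivot (e₀,φ). By (ii) we may assume that π₀(s₂) is unimodular on B, where π₀ = π_{e₀,φ}. Choose a form ψ with ψπ₀(s₂) ∈ 1+I, and put

$$\lambda_0=\varphi+(1-\varphi(s_2))\,\psi\pi_0 .$$

Then λ₀(e₀) ≡ λ₀(s₂) ≡ 1 modulo IΛ. By Lemma 2 there is y ∈ Λ with yλ₀(s₂) ∈ 1+I, and necessarily y ≡ 1 modulo IΛ. Put λ = yλ₀. Since λ(e₀) ≡ 1 modulo IΛ, Lemma 2 for right ideals gives z with λ(e₀)z ∈ 1+I. Take e = e₀z.

*Step 2: two moves.*

By (ii) we may change e, keeping λ, so that π(s₁) is unimodular on B, where π = π_{e,λ}. Put

$$v=\lambda(e),\qquad c=\lambda(s_2),\qquad \Delta=s_1-s_2,\qquad w=s_2+\pi(\Delta)c .$$

Then λ(w) = c, so O(w) ⊇ O(s₂) by (i). Moreover π(w) = π(s₂)+π(Δ)vc is congruent to π(s₁) modulo IM. So there is a form χ with c′ := χπ(w) ∈ 1+I. Put

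$$s_3=w+e\lambda(\Delta)c' .$$

Since π(e) = 0, we have χπ(s₃) = c′, and O(s₃) ⊇ O(w) by (i). Finally, the identity Δv = π(Δ)+eλ(Δ) gives

$$s_3-s_1=\Delta(v-1)+\pi(\Delta)(c-1)+e\lambda(\Delta)(c'-1).$$

The elements Δ, π(Δ) and eλ(Δ) lie in E𝔞, so s₃−s₁ ∈ IE𝔞. ∎

**Proof of Theorem 5.** Call a closed subset of F *bad* if no element of s+E𝔞 is unimodular on it. Suppose F is bad.

The intersection of a chain of bad sets is bad. Indeed, for s′ ∈ s+E𝔞, the quasi-compact set Z(s′) meets every member of the chain, and so it meets the intersection. By Zorn's lemma there is a minimal bad set. Replace F by this set, and G by its intersection with it. The hypotheses still hold, and now no proper closed subset of F is bad.

We have F ≠ G, and F is not a single point by Lemma 3. Since points are closed, there is a nonempty open subset U of F with U ⊆ F∖G and U ≠ F. It satisfies (a) or (b).

**Case (a).** Let C ⊆ U be as in (a), and put F₁ = F∖C°. Then F₁ and C are proper closed subsets of F with union F. Choose s₁, s₂ ∈ s+E𝔞 that are unimodular on F₁ and on C respectively.

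The ideal I = I(F₁)+I(C) has V(I) = C∖C°. So Lemma 6 gives s₃ with O(s₃) ⊇ O(s₂) and

$$s_3-s_1=p+p',\qquad p\in I(F_1)E\mathfrak a,\quad p'\in I(C)E\mathfrak a .$$

The element s₁+p = s₃−p′ lies in s+E𝔞. It is unimodular on F₁ because s₁ is, and on C because s₃ is. This contradicts the badness of F.

**Case (b).** Let W ⊆ U be as in (b), and put F₁ = F∖W. Choose s₁ ∈ s+E𝔞 unimodular on F₁. The closed set K = F∩Z(s₁) lies in W, so κ(K) ≤ d−1. By the induction hypothesis, some e ∈ E is unimodular on K.

Choose forms with λ₀(s₁) ∈ 1+I(F₁) and λ₁(e) ∈ 1+I(K). Choose c ∈ I(F₁) with 1−c ∈ I(K), and put λ = (1−c)λ₀+cλ₁. Then

$$\lambda(s_1)\equiv1 \pmod{I(F_1)\Lambda},\qquad \lambda(e)\equiv1\pmod{I(K)\Lambda}.$$

By Lemma 2, after multiplying e on the right we may assume that v = λ(e) ∈ 1+I(K). Put

$$\pi=\pi_{e,\lambda},\qquad B=F\cap Z(\Lambda\lambda(s_1)),\qquad G'=B\cap V(v).$$

The closed set B lies in W, so κ(B) ≤ d−1. Since G′ misses K, the element s₁ is unimodular on G′. By Lemma 4, π(E) has rank at least d on B∖G′. In view of (1), the induction hypothesis applies to G′ ⊆ B, π(E), 𝔞 and s₁. It gives an element

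$$s'\in s_1+\pi(E)\mathfrak a\subseteq s+E\mathfrak a$$

that is unimodular on B. Since λπ = 0, we have λ(s′) = λ(s₁). So s′ is also unimodular on F∖B. This again contradicts the badness of F. ∎

By (1), Theorem 5 can be applied repeatedly. This gives the following.

**Corollary 7.** Let ∅ = F₀ ⊆ ⋯ ⊆ Fᵣ = F be closed sets. Suppose there are integers dᵢ with κ(Fᵢ∖Fᵢ₋₁) ≤ dᵢ and rkₓE ≥ dᵢ+1 on Fᵢ∖Fᵢ₋₁. If F misses Z(O(s)+𝔞), then some element of s+E𝔞 is unimodular on F.

## 5. Proof of Theorem A

These deductions follow the classical pattern [B1, Sw, EE].

**(1)** Apply Theorem 5 with G = ∅, F = X, E = M = Λ^{d+1}, s = (bᵢ) and 𝔞 = Λa.

**(2)** Since M is finitely presented, M\* commutes with localization. A square matrix is invertible over Λₓ if and only if it is invertible modulo xΛ. Hence f(x) ≥ k if and only if rkₓM ≥ k. So the sets {f ≤ k} are closed. The function f is bounded by the number of generators of M.

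Apply Corollary 7 to this filtration, with E = M, s = 0 and 𝔞 = Λ. It gives s′ ∈ M and a form λ with λ(s′) = 1. Thus M ≅ ker λ ⊕ Λ.

**(3)** Adding a complement of P, we may assume that P is free. It then suffices to show that M₁ ⊕ Λ ≅ N₁ ⊕ Λ implies M₁ ≅ N₁ whenever M₁ = M ⊕ Λʲ. The module M₁ satisfies the rank conditions for the filtration used in (2).

Let (s,a) ∈ M₁ ⊕ Λ correspond to (0,1) ∈ N₁ ⊕ Λ. Then O(s)+Λa = Λ and N₁ ≅ (M₁ ⊕ Λ)/(s,a)Λ. By Corollary 7 there are t ∈ M₁ and a form λ with λ(s′) = 1, where s′ = s+ta. Apply in turn the automorphisms

$$(m,y)\mapsto(m+ty,\,y),\qquad (m,y)\mapsto(m,\,y+(1-a)\lambda(m)),\qquad (m,y)\mapsto(m-s'y,\,y).$$

They take (s,a) to (s′,a), then to (s′,1), then to (0,1). Hence N₁ ≅ M₁.

**(4)** Let m be the stated maximum, which we may assume finite. Let g₁,…,g_q generate N, with q > m. We show that q−1 elements suffice.

By Nakayama's lemma the sets {μ ≥ k} are closed. We have {μ ≥ m+1} = ∅, and F := {μ ≥ 1} equals V(𝔫), where 𝔫 = Ann_A N.

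Let E ⊆ Λ^q be the module of relations among the gᵢ. We claim that rkₓE ≥ q−k for x ∈ Xₖ. Let Λ̄ be the semisimple ring (Λ/xΛ)/rad, and let Ē be the image of E in Λ̄^q. The quotient Λ̄^q/Ē is generated by k elements. Counting simple summands shows that Ē contains a free direct summand of Λ̄^q of rank q−k. Lifting a basis of it to E, and the dual forms to Λ^q, proves the claim.

Since q−k > κ(Xₖ) for every nonempty Xₖ with k ≥ 1, Corollary 7 gives a relation Σgᵢrᵢ = 0 with (r₁,…,r_q) unimodular on F.

By Lemma 1, κ(F) ≤ m−1 ≤ q−2. Apply Theorem 5 on F to (r₁,…,r_{q−1}) ∈ Λ^{q−1} and 𝔞 = Λr_q. We obtain tᵢ, yᵢ ∈ Λ such that rᵢ′ = rᵢ+tᵢr_q satisfy Σ_{i<q} yᵢrᵢ′ ∈ 1+𝔫. Put

$$h=g_q-\sum_{i<q}g_it_i,\qquad g_i'=g_i-h(1-r_q)y_i\quad(i<q).$$

The gᵢ′ together with h generate N. Also

$$\sum_{i<q}g_i'r_i'=-hr_q-h(1-r_q)=-h .$$

So g₁′,…,g′_{q−1} generate N. ∎

## 6. Strictness and sharpness

### Proof of Theorem C

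Let R = ℚ[t₁,t₂,…] have ℓ variables, countably many if ℓ = ∞. Let 𝔪 be the ideal generated by the variables. Let Σ₀ ⊆ Max R be the closed set defined by the tᵢ with i > d. It contains 𝔪.

**Construction.** Enumerate the finitely generated ideals of R as I₁, I₂, …. Also enumerate all pairs (𝔭ᵢ,fᵢ), where 𝔭ᵢ ⊆ 𝔪 is a finitely generated prime and fᵢ ∈ R∖𝔭ᵢ.

We choose gᵢ ∈ R∖𝔪 and xᵢ ∈ Max R recursively, writing Σᵢ for the closed set Σ₀ ∪ {x₁,…,xᵢ}.

* If Iᵢ has no zero in Σᵢ₋₁, choose gᵢ ∈ Iᵢ with no zero in Σᵢ₋₁.
* Otherwise choose gᵢ ∈ Iᵢ∖𝔪 if this set is nonempty, and put gᵢ = 1 if it is empty.

Then choose xᵢ ⊇ 𝔭ᵢ with fᵢg₁⋯gᵢ ∉ xᵢ. This product is not in 𝔭ᵢ, so xᵢ exists by the Nullstellensatz in the finitely many variables involved.

Put Σ = ⋃Σᵢ. The construction gives two properties.

* **(α)** A closed subset of Σ that misses 𝔪 lies in some Σᵢ. Indeed, it lies in the zero set of some Iᵢ ⊄ 𝔪, and gᵢ ∈ Iᵢ is outside xⱼ for all j ≥ i.
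* **(β)** Every finitely generated prime 𝔭 ⊆ 𝔪 is the intersection of the members of Σ(𝔭) = {x ∈ Σ : x ⊇ 𝔭}. In particular Σ(𝔭) is irreducible.

By (α), Σ is quasi-compact. So an ideal with no zero in Σ contains some Iᵢ with no zero in Σ. It then contains gᵢ, which has no zero in Σ. Let A be the localization of R at all polynomials with no zero in Σ. It follows that Max A = Σ. By (β), Σ is irreducible and is not a point, so it is not Hausdorff.

**The values of κ and sr.** By Theorem B, κ(Σ₀) ≤ d. By (α), closed sets inside Σ∖Σ₀ are finite, so κ(Σ∖Σ₀) ≤ 1 by (b). Hence κ(Σ) ≤ d by Lemma 1, and sr A ≤ d+1.

The inverted polynomials have no zero in Σ₀, so ℚ[t₁,…,t_d] is a quotient of A. Over this quotient the unimodular row (t₁,…,t_d, 1−Σtᵢ²) cannot be shortened. A shortening would give a continuous map from the unit ball to ℝᵈ∖{0} that is the identity on the sphere; this is Vaserstein's argument [Va]. Stable rank does not increase under quotients. So sr A = d+1, and therefore κ(Σ) = d.

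**The value of Hdim.** Let Z′ ⊊ Z be closed sets with Z irreducible. Every nonempty open subset of Z that misses Z′ has Z′ in its boundary. So ind Z ≥ ind Z′+1. The chain of sets Σ((t₁,…,tⱼ)) now gives ind Σ ≥ ℓ. By Theorem B, ℓ ≤ Hdim A ≤ dim A = ℓ.

**The value of δ.** If ℓ = ∞, the same chain shows that Σ is not Noetherian. Let ℓ be finite, and suppose that Σ = Y₁∪⋯∪Y_m.

Starting from Z_ℓ = Σ, we choose irreducible closed sets Z_ℓ ⊋ ⋯ ⊋ Z₀. For j ≥ 1 we take Zⱼ = Σ(𝔮ⱼ), with 𝔮ⱼ ⊆ 𝔪 prime and dim R/𝔮ⱼ = j. We take Z₀ to be a point. We require that Zⱼ₋₁ is not contained in the closure of any Yᵢ∩Zⱼ that fails to be dense in Zⱼ.

This is possible because those closures all lie in V(g) for some g ∉ 𝔮ⱼ. If j ≥ 2, infinitely many primes inside 𝔪 have height one over 𝔮ⱼ, and only finitely many of them contain g. If j = 1, take any point of Z₁∖V(g).

Choose Yᵢ containing Z₀. By induction on j, Yᵢ∩Zⱼ is dense in Zⱼ for every j. Hence dim Yᵢ ≥ ℓ, and δ(Σ) = ℓ.

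**Failure of n-stability.** Let n < ℓ and y₁,…,yₙ ∈ A. In the finitely many variables involved, the elements tᵢ+yᵢtₙ₊₁ (i ≤ n) together with tₙ₊₁ are part of a regular system of parameters at the origin. So the first n of them lie in 𝔭A for a finitely generated prime 𝔭 ⊆ 𝔪 with tₙ₊₁ ∉ 𝔭. By (β), some maximal ideal of A contains all the tᵢ+yᵢtₙ₊₁ but not tₙ₊₁. Thus A is not n-stable, even if the Jacobson radical is used in the definition. ∎

### Further examples

**Projective varieties.** Every quasi-compact T₁ space is a maximal spectrum [Ho, Proposition 11]. Suppose that X is homeomorphic to the space of closed points of a projective variety of dimension ℓ over a field. As above, Hdim A ≥ ind X ≥ ℓ. But a closed subvariety contained in an affine locally closed set is finite. So (b) gives κ(X) ≤ 1.

**The disc algebra.** Here ind X ≤ 1 while Hdim A = ∞.

A proper Zariski closed set F lies in the zero set of a nonzero function. So it is compact and totally disconnected in the Euclidean topology. By Shilov's idempotent theorem for A/I(F), its Euclidean clopen subsets are Zariski clopen. Thus ind F ≤ 0, and ind X ≤ 1.

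By the Rudin–Carleson theorem, A has a quotient C(K,ℂ) with K a Cantor set. Let g ∈ C(K,ℂ) have a nowhere dense Cantor set K′ as its zero set. The Heitmann boundary of g is C(K,ℂ)/(g), which maps onto C(K′,ℂ) ≅ C(K,ℂ). Since Hdim does not increase under quotients [CLQ2, §3.2], it is infinite for C(K,ℂ), and hence for A.

**Compact metrizable spaces.** For such X, ind X equals the covering dimension dim X [E], and sr C(X,ℝ) = dim X+1 [Va]. Hence κ(X) = dim X. On these spaces no smaller function of X can replace κ in Theorem A(1).

## 7. The two remaining known hypotheses

### Covering dimension

A non-metrizable compact Hausdorff space can have covering dimension smaller than ind. This case follows by countable approximation, in the spirit of Mardešić's factorization theorem [E].

**Proposition 8.** The conclusions of the Corollary in §1 hold if X is Hausdorff of covering dimension at most d.

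*Proof.* We first express the hypothesis by two conditions on A.

* For each a there are u, v with (1−ua)(1−v(1−a)) ∈ Jac A.
* If Σaᵢ = 1, there are uᵢ with Σuᵢaᵢ = 1 such that any product of d+2 of the uᵢaᵢ, with distinct indices, lies in Jac A.

The first says that V(a) and V(1−a) have disjoint neighbourhoods, and it is equivalent to X being Hausdorff. The second gives refinements of order at most d+1 of all finite open covers. Conversely, if the open sets Wᵢ ⊆ D(aᵢ) cover X with order at most d+1, then Σaᵢ I(X∖Wᵢ) = A, which provides the uᵢ.

These conditions are first-order. By the Löwenheim–Skolem theorem, every finite subset of A lies in a countable subring A₀ that satisfies them. The space Max A₀ is compact Hausdorff with a countable base, hence metrizable. So κ(Max A₀) ≤ ind Max A₀ ≤ d.

Now suppose that rkₓE ≥ d+1 on X and that O(s)+𝔞 = Λ. By quasi-compactness and Lemma 2, this is witnessed by finitely many identities. One is φ(s)+a = 1 with a ∈ 𝔞. The others say that certain matrices (λᵢ(eⱼ)) of size d+1 are scalar matrices, with scalars in A that sum to 1.

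Let θ: M → Λ^q be given by the forms that occur. Fix finitely many A-module generators of Λ, including 1. Choose A₀ containing the scalars, and so large that the A₀-span Λ₀ of these generators is a ring containing a and all coordinates of θ(s) and the θ(eⱼ). Theorem 5 for A₀, Λ₀ and the module Λ₀^q gives t ∈ E with θ(s+ta) unimodular. Hence s+ta is unimodular.

This is the conclusion of Theorem 5 for G = ∅ and F = X. The arguments of §5 now give the Corollary, with F = X and 𝔫 replaced by 0 in part (4). ∎

### n-stability

When Λ = A, Theorem A remains true if a third alternative is added to the definition of κ ≤ d:

* **(c)** U has a nonempty open subset W contained in some V(I) such that A/I is (d+1)-stable.

Lemma 1 is unaffected, and Theorem 5 needs one more case. Shrink W so that there are forms λᵢ and elements eⱼ ∈ E with (λᵢ(eⱼ)) = c·Id_{d+1} and W ⊆ D(c). Take s₁ ∈ s+E𝔞 unimodular on F∖W, and put K = F∩Z(s₁). By (1), 𝔞 has no zero on K. So there is a ∈ 𝔞·I(F∖W) with 1−a ∈ I(K).

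Stability gives yᵢ such that the elements λᵢ(s₁)+acyᵢ have no common zero on W∩D(a). Then s₁+aΣeⱼyⱼ is unimodular on F∩D(a) = W∩D(a). It is unimodular on F∩V(a) because s₁ is. So F is not bad.

Thus n-stability can be combined with the topological conditions at any stage of the induction.
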